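\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\newtheorem{prob}[theo]{\sc Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Three ergodic measures from a family of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayad and Katok proved that a generic limit of area preserving conjugates of rotations of the disc, the annulus or the sphere has exactly three ergodic invariant measures. We give a short, self-contained proof. The conjugacy is the passage to action--angle coordinates for a family of graphs given by a single formula, and one integration by parts controls all orbits at once. No rearrangement of boxes and no form of Moser's theorem is needed.
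\end{abstract}

\maketitle

\section{Perturbations of rotations. The number of ergodic measures}

A rotation of the disc has a continuum of ergodic measures, since it preserves every circle around the center. An area preserving perturbation must keep at least three: one on the boundary, one at an interior fixed point, and an ergodic component of the area. Anosov and Katok \cite{AK} discovered that the area itself can be ergodic for arbitrarily small perturbations. Their method of approximation by conjugation was then used by Fathi and Herman \cite{FH} to obtain unique ergodicity on closed manifolds with a locally free circle action.

Fayad and Katok \cite[Theorem 3.3]{FK} showed that the number three is attained on the disc, the annulus and the sphere, and that it is attained generically among limits of conjugates of rotations. This is the first of several independent constructions in their paper, and the only one that concerns us here. It has been extended in three directions. Kunde \cite{Ku} prescribed an arbitrary Liouville rotation number and added weak mixing, Le Roux and Seyfaddini \cite{LS} treated toric symplectic manifolds, and Delaporte \cite{D} obtained real analytic examples.

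In Section \ref{overview} we explain which part of the earlier arguments is kept and which is replaced. Section \ref{main} contains the whole proof of the Fayad--Katok theorem, including genericity. Two variations are given in Section \ref{other}.

\section{An overview of the method}\label{overview}

\subsection{The space of limits of conjugates}
Let $\TT=\RR/\ZZ$, and let $M$ be the annulus $[0,1]\times\TT$, the closed unit disc or the unit sphere. In all three cases we use coordinates $(r,\theta)\in[0,1]\times\TT$ in which the normalized area is $\mu=dr\,d\theta$ and the rotations are
$$S_t(r,\theta)=(r,\theta+t).$$
On the disc $r$ is the square of the radius, and on the sphere $2r-1$ is the height. The \emph{singularities} $\{r=0\}$ and $\{r=1\}$ are boundary circles or fixed points of the rotations. Away from them the coordinates are smooth.

Let $m_r$ be the image of $d\theta$ under $\theta\mapsto(r,\theta)$. The \emph{natural measures} are $\mu$, $m_0$ and $m_1$. Let $G$ be the group of area preserving $C^\infty$ diffeomorphisms of $M$ that fix the singularities pointwise, and put
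$$\A'=\overline{\{gS_tg^{-1}:\ g\in G,\ t\in\RR\}}\subset \operatorname{Diff}^\infty(M),$$
the closure being taken in the $C^\infty$ topology. As a closed subset of a completely metrizable space, $\A'$ is a Baire space. The natural measures are preserved by $G$ and by the rotations, and therefore by every element of $\A'$.

\subsection{What is kept from earlier work}
If $h$ commutes with $S_{p/q}$, then $hS_\alpha h^{-1}$ tends to $S_{p/q}$ as $\alpha\to p/q$, however complicated $h$ may be. This is the basic observation of \cite{AK}. We use it within the category argument of \cite{FH}, which deals with one test function at a time; see also \cite[Sections 2.1 and 5]{P}. The task is then to find $h$ for which the measures $h_*m_r$ are well distributed for \emph{every} $r$. A reduction of this kind is made in \cite[Proposition 4]{LS}. Thus Sections \ref{criterion} and \ref{density} below follow a known pattern.

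\subsection{Kernels vs. graphs}
The work lies in the construction of $h$. In \cite{FK} one lays out three collections of thin sets with slanted sides, so that each circle lies almost entirely in their union. Two collections stay near the singularities. The members of the third, the kernels, are carried to sets of small diameter by an area preserving diffeomorphism, and the visits of an orbit to each set are counted. The existence of such a diffeomorphism is a separate fact, normally deduced from Moser's theorem \cite{M}. The later papers, which prove more, also rely on subdivisions: \cite{Ku} uses trapping regions and partial partitions, \cite{LS} uses equidistribution boxes, and \cite{D} adapts the construction of \cite{FK}.

We prescribe instead the images of the circles under $h$, as graphs $r=u(s,\theta)$. The one-dimensional action--angle formulas \cite[\S 50]{A} then give $h$, and they show that the time spent along a graph is proportional to $\partial_su\,d\theta$. We take
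\begin{equation}\label{graphs}
u(s,\theta)=\eta s+(1-\eta)K\bigl(s-w(q\theta)\bigr),
\end{equation}
where $K$ is a steep smooth step. The first term bounds the total time along each graph from below. The second makes the integral of a radial test function of mean zero small, by an integration by parts. The loop $w$ converts an average over a parameter into an average over $\theta$, a device familiar from skew products \cite[Section 2.1]{P}. The family \eqref{graphs} and its estimate are the contribution of this note; we do not know of an earlier appearance of either.

\section{Diffeomorphisms with exactly three ergodic measures}\label{main}

\subsection{Statement and properties of the conjugacy}
Invariant measures are always Borel probability measures, and $\|\cdot\|$ is the supremum norm.

\begin{theo}[Fayad--Katok]\label{three}
Let $M$ be the disc, the annulus or the sphere. For every $f$ in a dense $G_\delta$ subset of $\A'$, the ergodic invariant measures of $f$ are exactly $\mu$, $m_0$ and $m_1$. In particular, $M$ carries a $C^\infty$ diffeomorphism whose only ergodic measures are these three.
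\end{theo}

A function $\psi$ on $[0,1]$ will also be regarded as the function $(r,\theta)\mapsto\psi(r)$ on $M$. Here is all that we require of the conjugacy.

\begin{prop}\label{conjugacy}
Let $\psi:[0,1]\to\RR$ be continuous, zero near $0$ and $1$, and of integral zero. For every $\delta>0$ and every integer $q\ge1$ there is $h\in G$ commuting with $S_{1/q}$ such that
$$\Bigl|\int\psi\circ h\,dm_r\Bigr|<\delta\qquad\text{for all } r\in[0,1].$$
\end{prop}

We first deduce the theorem, and then construct $h$ in Section \ref{construction}.

\subsection{A criterion for three ergodic measures}\label{criterion}
Let $E$ be the space of continuous real functions on $M$ whose integrals with respect to $\mu$, $m_0$ and $m_1$ all vanish. For $\varphi\in E$ and $\delta>0$ consider the open set
$$\cO(\varphi,\delta)=\bigcup_{n\ge1}\Bigl\{f\in\A':\ \Bigl\|\frac1n\sum_{k=0}^{n-1}\varphi\circ f^k\Bigr\|<\delta\Bigr\}.$$

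\begin{lemm}\label{baire}
If all the sets $\cO(\varphi,\delta)$ are dense in $\A'$, then Theorem \ref{three} holds.
\end{lemm}

\begin{proof}
Take a dense sequence $(\varphi_i)$ in $E$. By Baire's theorem, $\bigcap_{i,j}\cO(\varphi_i,1/j)$ is a dense $G_\delta$. Let $f$ belong to it, and let $\nu$ be $f$-invariant. A function and its Birkhoff averages have the same $\nu$-integral, so $|\int\varphi_i\,d\nu|<1/j$ for all $i,j$. Hence $\nu$ vanishes on $E$.

Since $E$ is the common kernel of the three linear functionals $\mu,m_0,m_1$, the measure $\nu$ is a linear combination of them. They are carried by disjoint sets, so the combination is convex. The invariant measures of $f$ therefore form the triangle with vertices $\mu,m_0,m_1$, and the ergodic ones are its extreme points.
\end{proof}

\subsection{Density. Choice of $q$ and $\alpha$}\label{density}
Fix $\varphi\in E$, $\delta>0$ and a nonempty open set $\cW\subset\A'$. We show that $\cW$ meets $\cO(\varphi,2\delta)$.

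Choose $g\in G$ and $t$ with $gS_tg^{-1}\in\cW$. Since $\varphi\circ g\in E$, the continuous function $\bar\varphi(r)=\int\varphi\circ g\,dm_r$ vanishes at $0$ and $1$ and has integral zero. Cut it off near the endpoints, and restore the integral with a small multiple of a fixed bump function. This gives $\psi$ as in Proposition \ref{conjugacy} with $\|\bar\varphi-\psi\|<\delta$.

By uniform continuity, the Riemann sums
$$\varphi^{(q)}=\frac1q\sum_{k=0}^{q-1}\varphi\circ g\circ S_{k/q}$$
converge to $\bar\varphi$ uniformly on $M$. Take $q$ so large that $\|\varphi^{(q)}-\psi\|<\delta$ and that $gS_{p/q}g^{-1}\in\cW$ for some integer $p$. Let $h$ be given by Proposition \ref{conjugacy}. As $S_{1/q}$ commutes with $h$ and preserves $m_r$,
\begin{equation}\label{small}
\Bigl|\int\varphi\circ g\circ h\,dm_r\Bigr|
=\Bigl|\int\varphi^{(q)}\circ h\,dm_r\Bigr|<2\delta
\qquad\text{for all } r\in[0,1].
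\end{equation}

The map $f_\alpha=(gh)S_\alpha(gh)^{-1}\in\A'$ depends continuously on $\alpha$, and $f_{p/q}=gS_{p/q}g^{-1}$. So $f_\alpha\in\cW$ for some irrational $\alpha$. By the equidistribution of $k\alpha$ modulo one,
$$\frac1n\sum_{k=0}^{n-1}\varphi\circ f_\alpha^k\bigl(gh(r,\theta)\bigr)
=\frac1n\sum_{k=0}^{n-1}\varphi\circ g\circ h(r,\theta+k\alpha)
\longrightarrow\int\varphi\circ g\circ h\,dm_r .$$
The rotations are isometries, so these averages are equicontinuous and the convergence is uniform on $M$. By \eqref{small}, $f_\alpha\in\cO(\varphi,2\delta)$. In view of Lemma \ref{baire}, it remains only to prove Proposition \ref{conjugacy}.

\subsection{Construction of $h$}\label{construction}

\subsubsection{From graphs to a conjugacy}

\begin{lemm}\label{actionangle}
Let $u:[0,1]\times\TT\to[0,1]$ be smooth and $1/q$-periodic in $\theta$, with $\partial_su(s,\theta)>0$, $u(0,\theta)=0$ and $u(1,\theta)=1$. Suppose that $u$ does not depend on $\theta$ for $s$ near $0$ and $1$. Then there are $h\in G$ commuting with $S_{1/q}$ and a diffeomorphism $a$ of $[0,1]$ such that, for all $\psi\in C([0,1])$ and $s\in[0,1]$,
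\begin{equation}\label{quotient}
\int\psi\circ h\,dm_{a(s)}
=\frac{\int_\TT\psi(u(s,\theta))\,\partial_su(s,\theta)\,d\theta}
{\int_\TT\partial_su(s,\theta)\,d\theta}.
\end{equation}
\end{lemm}

\begin{proof}
Define the action and the angle by
$$a(s)=\int_0^1u(s,\theta)\,d\theta,\qquad
b(s,\theta)=\frac1{a'(s)}\int_0^\theta\partial_su(s,\tau)\,d\tau .$$
Both $a$ and $u(\cdot,\theta)$ are diffeomorphisms of $[0,1]$. Moreover $\partial_\theta b>0$ and $b(s,\theta+1/q)=b(s,\theta)+1/q$. Hence
$$U(s,\theta)=\bigl(u(s,\theta),\theta\bigr)\qquad\text{and}\qquad
V(s,\theta)=\bigl(a(s),b(s,\theta)\bigr)$$
are diffeomorphisms of $[0,1]\times\TT$ commuting with $S_{1/q}$. They have the same Jacobian $\partial_su=a'\,\partial_\theta b$. They coincide near the boundary, where $a=u$ and $b=\theta$. Thus $h=U\circ V^{-1}$ preserves area, commutes with $S_{1/q}$ and is the identity near the boundary. The last property makes it an element of $G$ on each of the three surfaces. The substitution $t=b(s,\theta)$ in $\int_\TT\psi(h(a(s),t))\,dt$ gives \eqref{quotient}.
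\end{proof}

\subsubsection{The integration by parts}
Let $\psi$ and $\delta$ be as in Proposition \ref{conjugacy}. Choose $\eta\in(0,1/2)$ such that $\psi=0$ on $[0,\eta]\cup[1-\eta,1]$. Since $\psi$ has integral zero, its primitive $\Psi(r)=\int_0^r\psi$ vanishes there too. Fix a smooth probability density $\rho$ on $\RR$ that is positive exactly on $(1/3,2/3)$. Then fix $\varepsilon\in(0,1/3)$ with
$$\varepsilon\bigl(\|\psi\|\,\|\rho\|+\|\Psi\|\,\|\rho'\|\bigr)<\eta\delta/2 .$$
Let $K:\RR\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\varepsilon,\infty)$. For $s\in[0,1]$ and $x\in\RR$ put
$$v(s,x)=\eta s+(1-\eta)K(s-x),\qquad F(s,x)=\psi(v(s,x))\,\partial_sv(s,x).$$
We have $\partial_sv=\eta-\partial_xv\ge\eta$, and so $F=\eta\,\psi(v)-\partial_x[\Psi(v)]$.

If $x\notin[s-\varepsilon,s]$, then $K(s-x)$ is $0$ or $1$. In that case $v$ lies in $[0,\eta]\cup[1-\eta,1]$, and $\psi(v)=\Psi(v)=0$. Integrating by parts, we get for every $s\in[0,1]$
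\begin{equation}\label{parts}
\Bigl|\int_\RR F(s,x)\rho(x)\,dx\Bigr|
=\Bigl|\int_{s-\varepsilon}^{s}\bigl(\eta\,\psi(v)\rho+\Psi(v)\rho'\bigr)\,dx\Bigr|
<\frac{\eta\delta}2 .
\end{equation}

\subsubsection{Choice of $w$ and proof of Proposition \ref{conjugacy}}
The distribution function $R$ of $\rho$ is a homeomorphism from $[1/3,2/3]$ onto $[0,1]$. So the formula $w_0(\theta)=R^{-1}(|2\theta-1|)$, $0\le\theta\le1$, defines a continuous map $w_0:\TT\to[1/3,2/3]$ that sends $d\theta$ to $\rho(x)\,dx$. The integral in \eqref{parts} is therefore $\int_\TT F(s,w_0(\theta))\,d\theta$.

The function $F$ is now fixed, and it is uniformly continuous on $[0,1]\times[1/3,2/3]$. Mollifying $w_0$, we obtain a smooth $w:\TT\to[1/3,2/3]$ such that
\begin{equation}\label{loop}
\Bigl|\int_\TT F(s,w(\theta))\,d\theta\Bigr|<\eta\delta\qquad\text{for all } s\in[0,1].
\end{equation}

Given $q$, let $u(s,\theta)=v(s,w(q\theta))$; this is the family \eqref{graphs}. It equals $\eta s$ for $s\le1/3$ and $\eta s+1-\eta$ for $s\ge2/3+\varepsilon$, and $\partial_su\ge\eta$. Hence Lemma \ref{actionangle} applies, and the denominator in \eqref{quotient} is at least $\eta$. Since $\theta\mapsto q\theta$ preserves $d\theta$, the numerator is the integral in \eqref{loop}. Thus $|\int\psi\circ h\,dm_{a(s)}|<\delta$ for all $s$, and $a(s)$ runs over $[0,1]$. This proves Proposition \ref{conjugacy}, and with it Theorem \ref{three}. \qed

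\begin{rema}
The picture behind the computation is that of \cite{FK}. Each orbit divides its time between the vicinity of the singularities and nearly uniform crossings of the surface, in a proportion that depends on the orbit. In \cite{FK} this proportion is set by the slanted sides of the kernels. Here it is set by the ratio of $\eta$ to $(1-\eta)\rho(s)$, and the proof never has to keep track of it.
\end{rema}

\section{Other versions of the construction}\label{other}

\subsection{Behavior at the singularities}
Our conjugacies are the identity near the singularities. The proof therefore applies unchanged when $G$ is replaced by its subgroup of diffeomorphisms with this property. It then gives examples that are as close as we wish to a given rotation and that agree with some rotation to infinite order at the singularities.

\subsection{Prescribed rotation number}
For irrational $\alpha$, let $\A'_\alpha$ be the closure of $\{gS_\alpha g^{-1}:g\in G\}$. Fayad and Saprykina \cite{FS} showed how to reach every Liouville $\alpha$ by using conjugacies whose norms grow polynomially in $q$. Kunde \cite{Ku} carried this out for three ergodic measures on the disc and the annulus. For the conjugacies above the polynomial bound is automatic, which gives a short proof of the following statement.

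\begin{theo}
If $\alpha$ is a Liouville number, then Theorem \ref{three} holds with $\A'_\alpha$ in place of $\A'$.
\end{theo}

\begin{proof}
Only the density argument changes. Start it with $gS_\alpha g^{-1}\in\cW$, choose $\psi$ as before, and write $h_q$ for the conjugacy constructed from $\psi$, $\delta$ and $q$. The data $\eta$, $K$ and $w$ do not depend on $q$. So on the cover $[0,1]\times\RR$ we have $h_q=D_q^{-1}h_1D_q$, where $D_q(r,\theta)=(r,q\theta)$. For an integer $p$ and $\tau=q\alpha-p$ it follows that
$$h_qS_\alpha h_q^{-1}-S_\alpha=D_q^{-1}\circ\bigl(h_1S_\tau h_1^{-1}-S_\tau\bigr)\circ D_q .$$
The middle factor is smooth in $(\tau,r,\theta)$, periodic in $\theta$, and zero for $\tau=0$. For $|\tau|\le1$ the $C^k$ norm of the left side is thus at most $C_kq^k|q\alpha-p|$, with $C_k$ independent of $p$ and $q$. The left side also vanishes on a fixed neighborhood of the singularities.

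Since $\alpha$ is Liouville, there is a sequence of pairs $(p,q)$ with $q\to\infty$ along which these bounds tend to zero for every $k$. For large $q$ in this sequence, $(gh_q)S_\alpha(gh_q)^{-1}$ lies in $\cW$ and \eqref{small} holds with $h=h_q$. The argument ends as in Section \ref{density}.
\end{proof}

\subsection{Higher dimensions}
Action--angle coordinates exist in any dimension, but Lemma \ref{actionangle} benefits from the fact that every curve on a surface is Lagrangian. This leaves the following question.

\begin{prob}
Can the boxes in the construction of \cite{LS} on toric symplectic manifolds be replaced by an explicit family of Lagrangian graphs?
\end{prob}

\end{document}
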